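\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\setlist{itemsep=0pt}
\setlist[enumerate,1]{label=\upshape(\roman*)}

\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{$F_\sigma$ families of compacta up to the equivalence:\\ an elementary proof}
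\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two families of compacta are equivalent if they represent the same homeomorphism
types. Barto\v{s} proved that each $F_\sigma$ family in the hyperspace of the
Hilbert cube is equivalent to a closed family. We give a short elementary proof.
It approximates one compactum by continuous images of another, and then converts
the approximating maps into self-embeddings of the cube by an explicit formula.
Z-sets, special neighborhood bases, and zero-dimensional families are not needed.
The same lemmas also yield Barto\v{s}'s classification of open families.

\begin{description}
\item[\normalfont\emph{Classification:}] 54B20, 54H05, 54E45, 54F15.
\item[\normalfont\emph{Keywords:}] Hyperspace, Hilbert cube, $F_\sigma$ family,
continuous image, strongly compactifiable class.
\end{description}
\end{abstract}

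\section{Introduction}

Classes $\CC$ and $\D$ of topological spaces are called \emph{equivalent},
written $\CC \cong \D$, if the same homeomorphism types occur in both.
Any class of metrizable compacta is equivalent to a family of subsets of the
Hilbert cube $Q := [0,1]^\omega$, and one may ask how simple this family can be.

We use the metric $d(x,y) := \sup_{i\in\omega} 2^{-i}|x_i-y_i|$ on $Q$.
Its balls are convex. For $A \subseteq Q$ we put
$N_\eps(A) := \{x \in Q : d(x,A)<\eps\}$.
The \emph{hyperspace} $\K(Q)$ consists of all compact subsets of $Q$, and its
topology is generated by the sets $U^+ := \{K : K\subseteq U\}$ and
$U^- := \{K : K\cap U\neq\emptyset\}$ with $U\subseteq Q$ open.
It is a metrizable compactum in which $\emptyset$ is isolated, the finite sets
are dense, and the connected sets form a closed subspace $\CC(Q)$.
On nonempty sets the topology is induced by the \emph{Hausdorff metric}
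\[
  d_H(A,B) := \inf\{\eps>0 : A\subseteq N_\eps(B) \text{ and } B\subseteq N_\eps(A)\}.
\]
For background see \cite[4.F]{Kechris}.
A continuous map $e\colon Q\to Q$ is uniformly continuous, and so the induced map
$e^*\colon K\mapsto e[K]$ is continuous on $\K(Q)$.

Barto\v{s}, Bobok, van Mill, Pyrih, and Vejnar \cite{compactifiable} call a class
\emph{strongly compactifiable} if it is equivalent to the family of fibers of a
continuous, closed, and open map $q\colon A\to B$ between metrizable compacta.
The following part of their characterization serves only to translate between two
formulations of the main theorem. We include its proof for completeness.

\begin{observation}[{\cite[Theorem~3.13]{compactifiable}}]\label{obs:translation}
A class is strongly compactifiable if and only if it is equivalent to a closed
family $\F\subseteq\K(Q)$.

\begin{proof}
Given $q$ as above, we may assume that $A\subseteq Q$.
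The preimages of $U^-$ and $U^+$ under the map $b\mapsto q^{-1}(b)$ are the open
sets $q[A\cap U]$ and $B\setminus q[A\setminus U]$.
So this map is continuous, and its range is compact.

Conversely, for closed $\F$ the space $A := \{(x,F)\in Q\times\F : x\in F\}$ is
compact. The projection $A\to\F$ is continuous and closed, and has the fibers
$F\times\{F\}$. It is open since it sends a basic open set $A\cap(U\times\V)$
onto $U^-\cap\V$.
\end{proof}
\end{observation}

Barto\v{s} \cite[Theorem~3.6]{Bartos} showed that every $F_\sigma$ family in
$\K(Q)$ is equivalent to a closed one; equivalently, countable unions preserve
strong compactifiability. He selects finitely many members of the family according
to their numbers of components and of nondegenerate components, and moves the
compact pieces of the family closer and closer to them. He credits
W.~J.~Charatonik with the suggestion of approximating a limit object.
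We keep this outline and both invariants.

The work lies in moving a whole compact family. In \cite{Bartos}, which contains
the only earlier proof known to us, the family is made zero-dimensional, cut into
clopen pieces, and transported between open sets of prescribed ``shapes''.
This occupies Lemmas~2.12, 2.15, 3.1, 3.2 and Propositions~2.10, 3.3, 3.4 there.
It also rests on two theorems of infinite-dimensional topology, the extension of
homeomorphisms between Z-sets and the Mapping Replacement Theorem
\cite[5.3.7 and 5.3.11]{Mill}.

We replace this machinery by two remarks. First, it is enough to move a compactum
by an arbitrary continuous map, since the Tietze theorem and a shift of
coordinates turn such a map into a nearby embedding of the whole cube.
Second, an embedding of the whole cube that moves one compactum into an open
subset of $\K(Q)$ does the same to all nearby compacta. So only single spaces have
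to be considered, and compactness takes care of families.

In the second section we treat single spaces. In the third section we deduce the
main theorem (Theorem~\ref{thm:main}). The fourth section is a supplement, in
which the same lemmas give the classification of open families from \cite{Bartos}
(Theorem~\ref{thm:open}).

\section{Approximation by continuous images}

\begin{definition}
Following \cite{Bartos}, we write $m(K)$ for the number of components of a
compactum $K$ and $n(K)$ for the number of those with more than one point.
Both numbers are taken in $\omega\cup\{\infty\}$.

For nonempty $X,K\in\K(Q)$ we write $X\preceq K$ if for every $\eps>0$ there is a
continuous map $f\colon K\to Q$ with $d_H(f[K],X)\leq\eps$.
\end{definition}

\begin{lemma}\label{lem:images}
For nonempty $X,K\in\K(Q)$, each of the following conditions implies $X\preceq K$.
\begin{enumerate}
\item $m(K)=\infty$.
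\item $X$ and $K$ are connected, and $n(X)\leq n(K)$.
\item $m(X)\leq m(K)<\infty$ and $n(X)\leq n(K)$.
\end{enumerate}

\begin{proof}
Fix $\eps>0$ and a finite set $F\subseteq X$ with $X\subseteq N_\eps(F)$.
In the first two cases we find a continuous map $f$ with
$F\subseteq f[K]\subseteq N_\eps(X)$, which suffices.

(i) Every finite clopen partition of $K$ has a disconnected member, which can be
split further. Hence $K$ can be partitioned into $|F|$ nonempty clopen sets, and
so it maps continuously onto $F$.

(ii) If $X$ is a point, we take a constant map. Otherwise $K$ is nondegenerate,
and the distance from a fixed point of $K$ maps $K$ onto an interval $[0,r]$ with
$r>0$. The set $N_\eps(X)$ is a union of convex open balls centered at the points
of the connected set $X$. It is therefore connected and locally path-connected,
hence path-connected. We compose the distance function with a path
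$[0,r]\to N_\eps(X)$ that visits every point of $F$.

(iii) List the components of $X$ as $X_i$, $i<m(X)$, and those of $K$ as $K_i$,
$i<m(K)$, in both cases starting with the nondegenerate ones.
For $i<m(X)$ the pair $X_i,K_i$ satisfies (ii), so we can define $f$ continuously
on $K_i$ with $d_H(f[K_i],X_i)\leq\eps$. We send the remaining components of $K$
to a point of $X$. Then $d_H(f[K],X)\leq\eps$, and $f$ is continuous because the
sets $K_i$ are clopen in $K$.
\end{proof}
\end{lemma}

The next argument is an easy case of Dickson's lemma. It corresponds to the
finiteness of antichains of types in \cite{Bartos}.

\begin{proposition}\label{prop:finite}
Every family $\F\subseteq\K(Q)\setminus\{\emptyset\}$ has a finite subfamily $\B$
such that for each $K\in\F$ there is $X\in\B$ with $X\preceq K$.

\begin{proof}
We may assume that $\F\neq\emptyset$. If all members have infinitely many
components, then any single member will do by Lemma~\ref{lem:images}(i).
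Otherwise, among the members with finitely many components we choose $Y$ with
$n(Y)$ least. By Lemma~\ref{lem:images}(i) and (iii), $Y\preceq K$ for every
$K\in\F$ with $m(K)\geq m(Y)$. The remaining members satisfy
$n(K)\leq m(K)<m(Y)$, so they realize only finitely many pairs $(m(K),n(K))$.
Let $\B$ consist of $Y$ and one member of $\F$ for each of these pairs.
This family works by Lemma~\ref{lem:images}(iii).
\end{proof}
\end{proposition}

To pass from continuous images to homeomorphic copies we use the folklore way of
approximating a map into $Q$ by an embedding. It will be important that the
embedding is defined on all of $Q$.

\begin{lemma}\label{lem:embedding}
If $X\preceq K$ and $\eps>0$, then there is an embedding $e\colon Q\to Q$ with
$d_H(e[K],X)<\eps$.

\begin{proof}
Take a continuous map $f\colon K\to Q$ with $d_H(f[K],X)\leq\eps/2$.
By the Tietze theorem its coordinates extend to continuous functions
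$f_i\colon Q\to[0,1]$. Choose $k$ with $2^{-k}<\eps/2$ and put
\[
  e(x) := \bigl(f_0(x),\dots,f_{k-1}(x),\,x_0,x_1,x_2,\dots\bigr).
\]
The map $e$ is continuous and injective, hence an embedding.
For $x\in K$ we have $d(e(x),f(x))\leq 2^{-k}$, and so
$d_H(e[K],X)\leq 2^{-k}+\eps/2<\eps$.
\end{proof}
\end{lemma}

Together, the two lemmas contain the ``if'' part of
\cite[Proposition~2.16]{Bartos}. Paths through finitely many prescribed points
also appear in \cite[Lemma~2.12]{Bartos}.

\section{Countable unions of closed families}

\begin{theorem}[{\cite[Theorem~3.6]{Bartos}}]\label{thm:main}
For each $F_\sigma$ family $\F\subseteq\K(Q)$ there is a closed family
$\GG\subseteq\K(Q)$ with $\GG\cong\F$. Consequently, $F_\sigma$ families are
strongly compactifiable, and so are countable unions of strongly compactifiable
classes.

\begin{proof}
The isolated point $\emptyset$ can be removed from $\F$ and returned at the end,
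so we may assume that $\F$ is a nonempty family of nonempty sets.
Write $\F=\bigcup_{j\in\omega}\F_j$ with each $\F_j$ compact.
Let $\B\subseteq\F$ be the finite family from Proposition~\ref{prop:finite}, and
let $\rho(K) := \min_{X\in\B} d_H(K,X)$ be the distance from $\B$.

Fix $j\in\omega$. For each embedding $e\colon Q\to Q$ the set
$\{K\in\F_j : \rho(e[K])<2^{-j}\}$ is open in $\F_j$, and by
Lemma~\ref{lem:embedding} these sets cover $\F_j$. Let $E_j$ be a finite set of
embeddings that gives a subcover, and put
\[
  \GG_j := \{e[K] : e\in E_j,\ K\in\F_j,\ \rho(e[K])\leq 2^{-j}\}.
\]
This is a closed subset of the compact set $\bigcup_{e\in E_j}e^*[\F_j]$.
It consists of copies of members of $\F_j$ and contains a copy of each of them,
so $\GG_j\cong\F_j$.

Since $\B\subseteq\F$, the family $\GG := \B\cup\bigcup_{j\in\omega}\GG_j$ is
equivalent to $\F$. Every neighborhood of the finite set $\B$ contains all but
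finitely many of the compact sets $\GG_j$. Hence $\GG$ is compact, and so closed.

The remaining claims follow from Observation~\ref{obs:translation}, by which a
countable union of strongly compactifiable classes is equivalent to an $F_\sigma$
family.
\end{proof}
\end{theorem}

\begin{corollary}[{\cite[Corollary~3.7]{Bartos}}]
For each $F_\sigma$ family $\F\subseteq\CC(Q)$ there is a closed family
$\GG\subseteq\CC(Q)$ with $\GG\cong\F$.

\begin{proof}
The family $\F$ is also $F_\sigma$ in $\K(Q)$, and any family equivalent to it
consists of connected sets.
\end{proof}
\end{corollary}

\begin{remark}
The argument also works in finite dimensions: every $F_\sigma$ family in
$\K([0,1]^k)$ is equivalent to a closed family in $\K([0,1]^{2k})$.
Indeed, the proofs of Lemma~\ref{lem:images} and Proposition~\ref{prop:finite}
apply unchanged to $[0,1]^k$ in place of $Q$. In Lemma~\ref{lem:embedding} we
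extend $f$ over $[0,1]^k$ and use the embedding $x\mapsto(f(x),\delta x)$ with
small $\delta>0$, which moves $K$ close to $X\times\{0\}$.
In the proof of Theorem~\ref{thm:main} we then use embeddings
$[0,1]^k\to[0,1]^{2k}$ and replace $\B$ by $\{X\times\{0\} : X\in\B\}$.
\end{remark}

\section{Open families}

The structure of open families played no role above, but it too can be read off
from Lemmas~\ref{lem:images} and \ref{lem:embedding}.
We first recall the terminology of \cite{Bartos}.

\begin{definition}
A \emph{type} is either a pair $(m,n)$ with $n\leq m<\omega$ or the symbol
$\infty$. The type $t(K)$ of a metrizable compactum $K$ is $(m(K),n(K))$ if
$m(K)$ is finite, and $\infty$ otherwise. Pairs other than $(0,0)$ are ordered
coordinatewise and lie below $\infty$, while $(0,0)$ is comparable only with
itself.

An antichain $R$ of types is \emph{nice} if $R\subseteq\{(0,0)\}$ or $(k,0)\in R$
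for some $k>0$. We write $\OO_R$ for the class of all metrizable compacta $K$ such
that $t(K)\geq r$ for some $r\in R$.
\end{definition}

If an antichain contains $(k,0)$ with $k>0$, then its other members are pairs
$(m,n)$ with $n\leq m<k$. So there are only countably many nice antichains.

\begin{theorem}[{\cite[Theorem~2.18]{Bartos}}]\label{thm:open}
Each open family $\UU\subseteq\K(Q)$ is equivalent to $\OO_R$ for a unique nice
antichain $R$. Conversely, if $R$ is a nice antichain, then $\OO_R\cap\K(Q)$ is an
open family equivalent to $\OO_R$.

\begin{proof}
Let $R$ be the set of minimal elements of $\{t(X):X\in\UU\}$. The order of types
is well-founded, so $\UU\subseteq\OO_R$. Suppose that $X\in\UU$, $K\in\K(Q)$, and
$t(X)\leq t(K)$. Then either $X=K=\emptyset$, or $X\preceq K$ by
Lemma~\ref{lem:images}, in which case $\UU$ contains a copy of $K$ by
Lemma~\ref{lem:embedding}. Thus $\UU\cong\OO_R$.
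If $\UU$ has a nonempty member, then it has a nonempty finite member $F$, and all
types below $t(F)$ have the form $(k,0)$ with $k>0$. So $R$ is nice.
Uniqueness holds because every type is realized, and so any antichain $R$ is the
set of minimal types of members of $\OO_R$.

For the converse only openness needs a proof. Let $X\in\OO_R\cap\K(Q)$.
As $\emptyset$ is isolated, we may assume that $X\neq\emptyset$, and then
$(k,0)\in R$ for some $k>0$. Partition $X$ into $l := \min\{m(X),k\}$ nonempty
clopen sets $X_i$, and choose disjoint open sets $U_i\supseteq X_i$ in $Q$.
Every $K$ sufficiently close to $X$ lies in $\bigcup_{i<l}U_i$, meets each $U_i$,
and has at least $k$ points in $U_i$ whenever $X_i$ is infinite.
We show that every such $K$ belongs to $\OO_R$.

This is clear if $m(K)\geq k$. Otherwise $l\leq m(K)<k$, so $l=m(X)$ and the sets
$X_i$ are the components of $X$. If $X_i$ is nondegenerate, then the clopen subset
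$K\cap U_i$ of $K$ has at least $k$ points and fewer than $k$ components, so it
contains a nondegenerate component of $K$. Hence $t(K)\geq t(X)$, and again
$K\in\OO_R$.
\end{proof}
\end{theorem}

\end{document}
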